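\documentclass[aps,nofootinbib,amsfonts,amsmath,eqsecnum]{revtex4}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\hX}{\hat X}
\newcommand{\hZ}{\hat Z}

\begin{document}

\title{Covariant derivative expansion of the heat kernel to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed formula is derived for the traced and diagonal heat kernel
coefficients of $D_\mu^2+X$ with any number $2n$ of covariant derivatives
and to all orders in $X$. The traced coefficients come out directly in a basis
of gauge invariant structures, each multiplied by an explicit finite
combination of divided differences of the exponential. The coefficient
functions of this basis are shown to be unique if and only if the space-time
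dimension is at least $n$. For six derivatives this settles a conjecture of
Salcedo. For eight derivatives the basis has 449 elements. Space-time is flat
and without boundary, and the gauge and scalar fields are non Abelian.
\end{abstract}

\maketitle

\section{Introduction and conclusions}
\label{sec:1}

The heat kernel of a Laplace-type operator encodes the one loop effective
action, with its divergences and anomalies, in a gauge invariant way
\cite{Schwinger,Ball,Vassilevich}. For generic backgrounds it is accessible
only through expansions. The Seeley-DeWitt expansion \cite{Seeley,DeWitt}
orders the terms by mass dimension. If the matrix valued mass term is strong
but slowly varying, it is better to keep it to all orders and count only
covariant derivatives. This was done for the effective action by Chan to four
derivatives \cite{Chan}, and by Caro and Salcedo to six \cite{Caro}. Using
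labeled operators, Salcedo \cite{Salcedo04} obtained the traced heat kernel to
six derivatives and its diagonal to four. The extensions to curved space
\cite{Salcedo07} and to finite temperature \cite{Moral} do not go to higher
order, and we know of no eight derivative result for non Abelian scalar and
gauge fields.

The difficulty is not the generation of terms. Expressions valid at every
order are available \cite{Avramidi,vandeVen,Weingart}, in particular from
worldline methods \cite{BK,Strassler,SchmidtSchubert,FSS,FHSS} and from the
diagrams of Moss and Naylor \cite{Moss}, which also resum the mass term. With a
gauge field present, however, the terms so produced are not independent. They
have to be reduced by means of integration by parts, Bianchi identities and
commutation of derivatives. For the Seeley-DeWitt expansion, M\"uller
\cite{Muller} gave a basis and a reduction algorithm. With it, Fliegner,
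Haberl, Schmidt and Schubert \cite{FHSS} reached mass dimension twelve by
computer, and they identified the reduction as the limiting step. For the
derivative expansion, the six derivative term of \cite{Salcedo04} has 147
summands on 52 redundant structures. That paper also proposes a basis of 37
structures, in which the same term is reported to need about two thousand
summands. The uniqueness of the coefficient functions in that basis was left
as a conjecture.

In this paper the reduction is solved in closed form at every order. The main
result, Eq.~(\ref{eq:main}), gives the traced coefficient $B_n$ with $2n$
derivatives as a sum over diagrams, one for each element of a basis. The
coefficient function of each element is read off from its diagram, and no
manipulation of operators remains to be done. The diagonal coefficients $A_n$
are given by the same rules. We also prove that the coefficient functions are
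unique exactly when the dimension satisfies $d\ge n$. Hence the conjecture of
\cite{Salcedo04} is true for $d\ge3$ and false for $d\le2$. The same proof shows
that M\"uller's invariants remain independent at all orders when mirror images
are identified, which in \cite{Muller} was checked up to mass dimension sixteen
and left open in general.

Several ingredients are taken from earlier work. The generating function
(\ref{eq:master}) is the Bern-Kosower master formula \cite{BK,Strassler}. Its
use in the Fock-Schwinger gauge comes from \cite{SchmidtSchubert,FHSS}, and for
vanishing gauge field it was already known to produce independent terms
\cite{FSS}. Our diagrams are equivalent to M\"uller's graphs. What is new is a
choice of tensors and contractions for which the passage to the basis can be
done explicitly, the resulting formula, and the uniqueness theorem with its
sharp condition on $d$.

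Section \ref{sec:2} defines the diagrams and states the formula. Section
\ref{sec:3} establishes three facts about densities without self-contractions,
and Section \ref{sec:4} derives the formula from them. The diagonal coefficients
are treated in Section \ref{sec:5}. Section \ref{sec:6} lists $B_3$ in full, works
out the part of $B_4$ without derivatives of $X$, and compares with known
coefficients. Uniqueness and the counting of structures are the subject of
Section \ref{sec:7}. The formula holds in every dimension, but for $d<n$ its
structures are no longer independent, and we do not construct a smaller set for
that case. Nothing is claimed about the convergence of the sum over $n$.

\section{Covariant derivative expansion of the heat kernel}
\label{sec:2}

We use the conventions of \cite{Salcedo04}, which are collected in the Appendix.
The operator is
\begin{equation}
K=D_\mu^2+X\,,\qquad D_\mu=\partial_\mu+V_\mu\,,\qquad Z_{\mu\nu}=[D_\mu,D_\nu]\,,
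\end{equation}
in $d$-dimensional Euclidean space. The fields are smooth, rapidly decreasing
$N\times N$ matrices, and identities between functionals are required to hold for
all $N$. Covariant derivatives add indices on the left,
$Y_{\mu I}=[D_\mu,Y_I]$. With the proper time set to one,
\begin{equation}
\langle x|e^K|x\rangle\sim\frac{1}{(4\pi)^{d/2}}\sum_{n\ge0}A_n(x)\,,\qquad
\la B_n\ra=\la A_n\ra\,,\qquad
\la\,\cdot\,\ra:=\frac{1}{(4\pi)^{d/2}}\int d^dx\,\tr(\,\cdot\,)\,.
\end{equation}
Here $A_n$ is the sum of all terms of the Seeley-DeWitt coefficients that have
$2n$ covariant derivatives. One has $A_0=B_0=e^X$, and we take $n\ge1$ from now
on. In a product $f(X_1,\ldots,X_k)\,Y_1\cdots Y_k$, the labeled operator $X_i$
stands for $X$ placed just to the left of $Y_i$.

Think of the $k$ factors as points $1,\ldots,k$ on a circle of unit length. Let
$s_i$ be the length of the gap that precedes the point $i$. For $i\ne j$, with
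indices modulo $k$, put
\begin{equation}
u_{ij}=s_{i+1}+\cdots+s_j\,,\qquad
G_{ij}=u_{ij}u_{ji}\,,\qquad H_{ij}=u_{ji}-u_{ij}\,.
\end{equation}
Thus $u_{ij}+u_{ji}=1$ and $H_{ij}^2=1-4G_{ij}$. Let $\Delta_{ij}=\Delta_{ji}$ be the
sum of $\delta(s_a)$ over the gaps $a$ whose two endpoints are $i$ and $j$. It
vanishes unless $i$ and $j$ are consecutive, and each $\delta(s_a)$ has unit
weight on $s_a\ge0$. All coefficient functions will be of the form
\begin{equation}
\cI[w]:=\int_{s_i\ge0}d^ks\;\delta\Big(1-\sum_is_i\Big)\,w(s)\,
e^{s_1X_1+\cdots+s_kX_k}\,,
\end{equation}
with $w$ a polynomial in the $s_i$ and the $\Delta_{ij}$. These are finite
combinations of the functions $I_{r_1,\ldots,r_k}$ of \cite{Salcedo04}, which are
divided differences of the exponential. Indeed, by the convolution theorem for
the Laplace transform,
\begin{equation}
\cI\Big[\prod_i\frac{s_i^{r_i-1}}{(r_i-1)!}\Big]
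=\oint\frac{dz}{2\pi i}\,e^z\prod_i(z-X_i)^{-r_i}=I_{r_1,\ldots,r_k}\,,
\label{eq:I}
\end{equation}
where a factor $\delta(s_i)$ corresponds to $r_i=0$.

The structures are built from the tensors
\begin{equation}
\hX_{\mu_1\ldots\mu_a}=X_{(\mu_1\ldots\mu_a)}\,,\qquad
\hZ_{\mu_1\ldots\mu_{a-1}\alpha\beta}=\frac{a}{a+1}
\left(Z_{(\mu_1\ldots\mu_{a-1}\alpha)\beta}-Z_{(\mu_1\ldots\mu_{a-1}\beta)\alpha}\right),
\label{eq:hat}
\end{equation}
where parentheses denote the average over permutations. We call $\alpha,\beta$ the
form indices of $\hZ$. The hat makes no difference on $X_\mu$, $Z_{\alpha\beta}$ and
$Z_{\mu\alpha\beta}$. In general it changes a tensor only by commutators.

A {\em diagram} $\cD$ of order $n$ consists of the following data.
\begin{enumerate}
\item Points $1,\ldots,k$ on the circle, each of type $X$ or $Z$.
\item $n$ lines, each joining two different points. The $m_{ij}$ lines between $i$
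and $j$ form a {\em bundle}, and $j$ is a {\em neighbor} of $i$ if $m_{ij}>0$. Every
point has $m_i:=\sum_jm_{ij}\ge1$.
\item A set of disjoint {\em pairs} $\{i,j\}$ of $Z$ points with $m_{ij}\ge2$.
\item A {\em cut} at each unpaired $Z$ point $i$. This is a division of its
neighbors, listed in the order $i+1,i+2,\ldots,i-1$, into a nonempty initial
segment $L_i$ and a nonempty final segment $R_i$.
\end{enumerate}
The {\em structure} $T_\cD$ is the ordered product whose $i$-th factor is $\hX$ or
$\hZ$ with $m_i$ indices, each line being a contraction. In a pair, the form
indices of the two factors are contracted with each other in the same order. At
a cut point, the first form index goes to the last point of $L_i$ and the second
to the first point of $R_i$. In an unpaired bundle one averages over the $m_{ij}!$
ways of joining the indices at its two ends. (This average first has an effect
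at $n=4$.)

The {\em kernel} of the diagram is
\begin{equation}
w_\cD=\sum_\rho\;\prod_{i\;{\rm cut}}c_{i\rho(i)}\prod_{i<j}g^\rho_{ij}\,,\qquad
c_{ij}=\frac1{m_i}\times
\begin{cases}
\phantom{-}\sum_{l\in L_i}m_{il}\,, & j\in R_i\,,\\[2pt]
-\sum_{l\in R_i}m_{il}\,, & j\in L_i\,.
\end{cases}
\label{eq:w}
\end{equation}
The sum runs over all choices $\rho$ of one neighbor $\rho(i)$ for each cut point.
Writing $m=m_{ij}$ and $\gamma_m=(-G_{ij})^m/m!$, with $\gamma_{-1}=0$, the factor of a
bundle is
\begin{equation}
g^\rho_{ij}=
\begin{cases}
\dfrac{1-2G_{ij}}{2m}\,\gamma_{m-2} & \text{if $\{i,j\}$ is a pair,}\\[6pt]
(\Delta_{ij}-2)\,\gamma_{m-1}-H_{ij}^2\,\gamma_{m-2} &
\text{if $\rho(i)=j$ and $\rho(j)=i$,}\\[2pt]
H_{ij}\,\gamma_{m-1} & \text{if only $\rho(i)=j$,}\\[2pt]
H_{ji}\,\gamma_{m-1} & \text{if only $\rho(j)=i$,}\\[2pt]
\gamma_m & \text{otherwise.}
\end{cases}
\label{eq:g}
\end{equation}

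The dihedral group of order $2k$ acts on the points, on the gaps and on the
diagrams. Let $\sigma_\cD$ be the order of the subgroup that fixes $\cD$. Rotations
are cyclic permutations under the trace. Reflections correspond to the mirror
transformation $Y\mapsto Y^T$, which reverses a product and gives a minus sign for
each $Z$. A reflection also exchanges $L_i$ with $R_i$, and hence the form indices
at each cut point. Since the number of paired points is even, the signs cancel,
and $T_\cD^T$ is exactly the structure of the reflected diagram. The kernel is
likewise preserved, because $c_{ij}$ and $H_{ij}$ both change sign.

Our main result is that, for every $n\ge1$ and every $d$,
\begin{equation}
\boxed{\;\la B_n\ra=\sum_{k=2}^{2n}\frac1k\sum_{\cD}\big\langle\,\cI[w_\cD]\,T_\cD\big\rangle
=\sum_{[\cD]}\frac{2}{\sigma_\cD}\big\langle\,\cI[w_\cD]\,T_\cD\big\rangle\,.\;}
\label{eq:main}
\end{equation}
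In the first form $\cD$ runs over all diagrams of order $n$ with $k$ points. The
second form has one diagram from each dihedral class and uses the mirror
convention, in which every term $Y$ stands for $\frac12(Y+Y^T)$. Expanding the
exponential in $\cI$ gives every traced Seeley-DeWitt coefficient in a basis, each
number being a finite sum of the integrals
$\int d^ks\,\delta(1-\sum s_i)\prod s_i^{a_i}=\prod a_i!\,/\,(k-1+\sum a_i)!$.

The kernels take a simple form for chains of undifferentiated field strengths.
At a cut point with two lines, $c_{ij}=\pm\frac12$. Orient the chain so that the
first index of each $Z$ is contracted with the preceding point. (Reversing the
orientation at a point changes the sign of both the structure and the kernel.)
The sum over $\rho$ is then a product of the matrices
\begin{equation}
M_{ij}=\begin{pmatrix}H_{ij}&2-\Delta_{ij}\\-G_{ij}&H_{ij}\end{pmatrix}.
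\end{equation}
A closed chain of $r\ge3$ field strengths gives $2^{-r}$ times the trace of the
product. A chain that ends on $X$ points gives $2^{-r}$ times its $(2,1)$ entry. For
the chains $a$--$i$--$b$ and $a$--$i$--$j$--$b$ these are
\begin{eqnarray}
W_{i;ab}&=&\tfrac12\left(H_{ia}G_{ib}-G_{ia}H_{ib}\right),\\
Q_{aijb}&=&\tfrac14\left[(2-\Delta_{ij})G_{ai}G_{jb}-G_{ai}H_{ij}H_{jb}
-H_{ai}G_{ij}H_{jb}-H_{ai}H_{ij}G_{jb}\right].
\end{eqnarray}

At the lowest orders, (\ref{eq:main}) gives the known
$\la B_1\ra=\la-\frac12I_{2,2}X_\mu X_\mu\ra$ and
\begin{eqnarray}
\la B_2\ra&=&\Big\langle\tfrac14\cI[G_{12}^2]\,\hX_{\mu\nu}\hX_{\mu\nu}
+\cI[G_{13}G_{23}]\,X_\mu X_\nu\hX_{\mu\nu}
+\tfrac12\cI[G_{12}G_{34}]\,X_\mu X_\mu X_\nu X_\nu\nonumber\\
&&+\tfrac14\cI[G_{13}G_{24}]\,X_\mu X_\nu X_\mu X_\nu
+\cI[W_{3;12}]\,X_\mu X_\nu Z_{\mu\nu}
+\tfrac18\cI[1-2G_{12}]\,Z_{\mu\nu}Z_{\mu\nu}\Big\rangle\,.
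\end{eqnarray}
For example, $W_{3;12}=\frac12s_2(s_1^2+s_1s_2+s_2s_3+s_3^2)$, so that
$\cI[W_{3;12}]=I_{3,2,1}+I_{2,3,1}+I_{1,3,2}+I_{1,2,3}$.

\section{Densities without self-contractions}
\label{sec:3}

In this Section we work with ordinary derivatives. A {\em density} of order $n$ is
a linear combination of traces $\tr(\varphi_1\cdots\varphi_k)$. Each $\varphi_i$ is $V$, or
a scalar field such as $X$, with some partial derivatives, and the $2n$ Lorentz
indices are contracted in pairs. There are finitely many such traces at each
degree in the scalar fields, and we treat each degree separately.

Once the kind of field at each position is fixed, the contractions are described
by a {\em symbol}. One writes $p_i$ for a derivative acting on $\varphi_i$, and
$\varepsilon_i$ for the index of $V$ in $\varphi_i$. The symbol is a polynomial of degree
$n$ in the scalar products of these vectors, linear in each $\varepsilon_i$. We regard
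the scalar products as independent variables, so that a density is a formal
object which can be evaluated in any dimension. It is formally zero if its
symbols vanish after summing over cyclic rotations.

We call a density {\em reduced} if no two indices of the same factor are
contracted, that is, if its symbols involve only
\begin{equation}
p_i\cdot p_j\,,\qquad \varepsilon_i\cdot p_j\,,\qquad \varepsilon_i\cdot\varepsilon_j\qquad(i\ne j)\,.
\label{eq:vars}
\end{equation}
Every density equals a reduced one up to a total derivative: it suffices to
substitute $p_i\to-\sum_{j\ne i}p_j$ for one $p_i$ in each $p_i^2$ and in each
$\varepsilon_i\cdot p_i$.

\medskip
\noindent(i) {\em If a reduced density of order $n$ has vanishing integral for all
fields in some dimension $d\ge n$, it is formally zero.}

Terms of different degree in the fields vanish separately. For the terms with $k$
factors take $N=k$. Let the fields be a sum of $k$ perturbations, the $i$-th being a
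scalar or vector function of the desired kind times the matrix unit $E_{i,i+1}$.
Extract the part linear in each perturbation. The trace of a product of these $k$
matrix units is one if they are in cyclic order and zero otherwise. After a
Fourier transform we conclude that the cyclically summed symbol vanishes on all
$d$-dimensional vectors with $\sum_ip_i=0$.

On this subspace $p_i^2=-\sum_{j\ne i}p_i\cdot p_j$ and
$\varepsilon_i\cdot p_i=-\sum_{j\ne i}\varepsilon_i\cdot p_j$. So the variables (\ref{eq:vars})
span the products $p_a\cdot p_b$ $(a\le b<k)$, $\varepsilon_i\cdot p_a$ $(a<k)$ and
$\varepsilon_i\cdot\varepsilon_j$ $(i<j)$ of unconstrained vectors. The two sets have the same
number of elements, so they are related by an invertible linear map. By the
second fundamental theorem for $O(d)$ \cite{Weyl}, the relations among scalar
products of $d$-dimensional vectors are generated by the $(d+1)\times(d+1)$ minors of
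their Gram matrix. There is therefore no relation of degree $n\le d$, and the
symbol is zero.

\medskip
\noindent(ii) {\em If the integral of a reduced density $\mathcal L$ of order $n$ is
gauge invariant in some dimension $d\ge n$, then $\mathcal L(x)$ itself is gauge
invariant, in every dimension.}

Consider $\delta V_\mu=\partial_\mu\Lambda+[V_\mu,\Lambda]$, $\delta X=[X,\Lambda]$, and
similarly for any other scalar field. The variation replaces one factor of
$\mathcal L$ either by a derivative of $\Lambda$ with the same indices, or by two
factors which share those indices. The indices of the original factor were not
contracted among themselves. Hence $\delta\mathcal L$ is again a reduced density of
order $n$, with $\Lambda$ as one more scalar field. Its integral vanishes, so it is
formally zero by (i).

\medskip
Because of (ii), $\mathcal L(x)$ may be evaluated in the Fock-Schwinger gauge
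$(y-x)_\mu V_\mu(y)=0$, centered at the same point $x$. This gauge is reached near $x$
by a transformation $e^\Lambda$ with $\Lambda(x)=0$. In it one has the standard relations
\cite{Shifman,FHSS}
\begin{equation}
\partial_{\mu_1}\cdots\partial_{\mu_a}X(x)=X_{(\mu_1\ldots\mu_a)}\,,\qquad
\partial_{\mu_1}\cdots\partial_{\mu_a}V_\nu(x)=\frac{a}{a+1}Z_{(\mu_1\ldots\mu_a)\nu}\,,
\end{equation}
and $V_\nu(x)=0$. Consequently, at the point $x$,
\begin{equation}
\partial_{(\mu_1}\cdots\partial_{\mu_a}V_{\nu)}=0\,,\qquad
\partial_{\mu_1}\cdots\partial_{\mu_{a-1}}(\partial_\alpha V_\beta-\partial_\beta V_\alpha)
=\hZ_{\mu_1\ldots\mu_{a-1}\alpha\beta}\,.
\label{eq:FS}
\end{equation}
The second equation is the reason for the definition (\ref{eq:hat}). The tensors
$\hZ$ are symmetric in their derivative indices and obey the Abelian Bianchi
identity exactly, with no commutator terms.

It remains to find a basis of reduced symbols adapted to (\ref{eq:FS}). Fix the
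positions of the $V$ factors, which will become the $Z$ points, and the numbers
$m_{ij}$ of contractions between the factors $i$ and $j$. Undifferentiated scalars
are isolated points and play no role here. A monomial is a product of one factor
for each bundle, and different bundles involve different variables. Let
$\theta_{ij}$ be the operator $m_{ij}^{-1}\,\varepsilon_i\cdot\partial/\partial p_i$ acting on
the variables of the bundle $ij$ only. These operators commute.

Write $m=m_{ij}$ and $\pi=p_i\cdot p_j$. A bundle with no $\varepsilon$ has the factor
$\pi^m$. A bundle containing only $\varepsilon_i$ has the factor
$\theta_{ij}\pi^m=(\varepsilon_i\cdot p_j)\pi^{m-1}$. A bundle containing both $\varepsilon_i$
and $\varepsilon_j$ admits two monomials,
\begin{equation}
P=(\varepsilon_i\cdot\varepsilon_j)\,\pi^{m-1}\,,\qquad
P'=(\varepsilon_i\cdot p_j)(p_i\cdot\varepsilon_j)\,\pi^{m-2}\,,
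\end{equation}
the second being absent if $m=1$. We trade them for
$S=\theta_{ij}\theta_{ji}\pi^m=[P+(m-1)P']/m$ and $\Omega=2(P-P')$:
\begin{equation}
P=S+\frac{m-1}{2m}\,\Omega\,,\qquad P'=S-\frac{1}{2m}\,\Omega\,.
\label{eq:PP}
\end{equation}
The factor $\Omega$ is the symbol of two curls whose form indices are contracted
with each other. A basis of the reduced symbols is therefore
\begin{equation}
\prod_{i\ {\rm unpaired}}\theta_{i\rho(i)}\;
\prod_{\rm pairs}\Omega_{ij}\prod_{\rm other\ bundles}(p_i\cdot p_j)^{m_{ij}}\,,
\label{eq:basis0}
\end{equation}
where one chooses a set of pairs and then a neighbor $\rho(i)$ for each unpaired $V$
point.

For a fixed set of pairs, these elements span a tensor product with one factor
for each unpaired $V$ point $i$. That factor is spanned by the $\theta_{ij}$, with $j$ a
neighbor of $i$. In it we change basis to
\begin{equation}
\Theta_i=\sum_j\frac{m_{ij}}{m_i}\,\theta_{ij}
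=\frac1{m_i}\,\varepsilon_i\cdot\frac{\partial}{\partial p_i}
\qquad\text{and}\qquad \theta_{ir}-\theta_{il}\,,
\end{equation}
with one difference for each cut, $l$ being the last point of $L_i$ and $r$ the first
point of $R_i$. For any numbers $x_j$,
\begin{equation}
\sum_jx_j\,\theta_{ij}=\Big(\sum_jx_j\Big)\Theta_i
+\sum_{\rm cuts}\Big(\sum_jc_{ij}x_j\Big)(\theta_{ir}-\theta_{il})\,.
\label{eq:cut}
\end{equation}
To see this, subtract the first term on the right. The remaining coefficients
$y_j=x_j-(m_{ij}/m_i)\sum_ax_a$ add up to zero. The coefficient of a difference is
then the partial sum $\sum_{j\in R_i}y_j$, which equals $\sum_jc_{ij}x_j$ with the
$c_{ij}$ of (\ref{eq:w}).

An element containing some $\Theta_i$ involves only the totally symmetric part of
$\partial\cdots\partial V$ at the point $i$. It vanishes in the Fock-Schwinger gauge by
(\ref{eq:FS}). The other elements are
\begin{equation}
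t_\cD=\prod_{i\ {\rm cut}}(\theta_{ir}-\theta_{il})\;
\prod_{\rm pairs}\Omega_{ij}\prod_{\rm other\ bundles}(p_i\cdot p_j)^{m_{ij}}\,,
\end{equation}
one for each diagram. The difference $\theta_{ir}-\theta_{il}$ is the curl
$p_{i\alpha}\varepsilon_{i\beta}-p_{i\beta}\varepsilon_{i\alpha}$ with $\alpha$ in the bundle $il$ and
$\beta$ in the bundle $ir$, averaged over the lines of each bundle. By (\ref{eq:FS}),
the Fock-Schwinger value of $t_\cD$ is therefore $T_\cD$. We have shown:

\medskip
\noindent(iii) {\em The symbols $t_\cD$ are linearly independent. If a reduced symbol
has components $x_\rho$ in the basis (\ref{eq:basis0}), for each choice of lines and
pairs, its value in the Fock-Schwinger gauge is}
\begin{equation}
\sum_\cD\Big(\sum_\rho x_\rho\prod_{i\ {\rm cut}}c_{i\rho(i)}\Big)\,T_\cD\,.
\label{eq:proj}
\end{equation}

\section{Traced heat kernel coefficients}
\label{sec:4}

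We now obtain a reduced density for $\la B_n\ra$. Write $K=\partial^2+U$, with
$U=\partial_\mu\circ V_\mu+V_\mu\partial_\mu+V_\mu V_\mu+X$. The terms of the Seeley-DeWitt
coefficients of a given degree in the fields are found by expanding in powers of
the momenta the corresponding terms of the Dyson series,
\begin{equation}
\Tr\big(e^K-e^{\partial^2}\big)=\sum_{k\ge1}\int_{0<t_1<\cdots<t_k<1}d^kt\;
\Tr\left(e^{t_1\partial^2}Ue^{(t_2-t_1)\partial^2}U\cdots U\,e^{(1-t_k)\partial^2}\right).
\label{eq:dyson}
\end{equation}
The gaps are $s_j=t_j-t_{j-1}$ for $j>1$, and $s_1=t_1+1-t_k$.

Leave $V_\mu V_\mu$ aside for a moment. Let the $j$-th field be a plane wave
$e^{p_j\cdot x}$ or $\varepsilon_je^{p_j\cdot x}$, with $p_j$ imaginary and $\sum_jp_j=0$. If
$q_j$ is the value of $\partial$ in the gap $j$, then $q_j=q_{j+1}+p_j$, and the integrand
of the loop momentum integral is
\begin{equation}
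\exp\Big(\sum_js_jq_j^2\Big)\prod_{V\ {\rm points}}\varepsilon_i\cdot(q_i+q_{i+1})\,.
\end{equation}
In terms of $q=\sum_js_jq_j$,
\begin{equation}
\sum_js_jq_j^2=q^2-\sum_{i<j}G_{ij}\,p_i\cdot p_j\,,\qquad
q_i+q_{i+1}=2q+\sum_{j\ne i}H_{ij}\,p_j\,.
\end{equation}
For the first identity, note that
$\sum_js_jq_j^2-q^2=\sum_{a<b}s_as_b(q_a-q_b)^2$. The difference $q_a-q_b$ is the total
momentum of one of the two arcs between the gaps $a$ and $b$, and also minus that of
the other. So $p_i\cdot p_j$ appears with coefficient $-s_as_b$ whenever those gaps
separate $i$ from $j$, and these coefficients add up to $-u_{ij}u_{ji}$. For the second
identity, $q_i+q_{i+1}-2q_a=\sum_{j\ne i}\pm p_j$, with the plus sign if, going forward
from $i$, one meets the point $j$ before the gap $a$. Averaging with the weights $s_a$
gives $u_{ji}-u_{ij}$.

The Gaussian integral over the imaginary vector $q$ gives $(4\pi)^{-d/2}$ and the
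Wick contraction $-\frac12\delta_{\mu\nu}$ of $q_\mu q_\nu$. Two vertex factors thus
contract to $-2\,\varepsilon_i\cdot\varepsilon_j$. An insertion of $V_\mu V_\mu$ amounts to two
consecutive $V$ points with zero gap, with $\varepsilon_i\cdot\varepsilon_{i+1}$ in place of
their vertex factors. It changes $-2$ into $\Delta_{ij}-2$. Altogether the symbol is the
part linear in each $\varepsilon_i$ of
\begin{equation}
\prod_{i<j}\exp\Big[-G_{ij}\,p_i\cdot p_j+H_{ij}\,\varepsilon_i\cdot p_j
+H_{ji}\,p_i\cdot\varepsilon_j+(\Delta_{ij}-2)\,\varepsilon_i\cdot\varepsilon_j\Big]\,,
\label{eq:master}
\end{equation}
which is the formula of \cite{BK,Strassler}. Its part of degree $n$ defines a reduced
density $\mathcal L_n$, independent of $d$, whose integral is
$(4\pi)^{d/2}\la B_n\ra$.

In each monomial of (\ref{eq:master}), the $X$ points that carry no line do not
affect the weight. Summing over their number and integrating over their times
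inserts $e^{(t_j-t_{j-1})X}$ between the remaining points, and $e^{t_1X}$ and
$e^{(1-t_k)X}$ at the two ends. From now on $k$ counts only the remaining points. Under
the trace the insertions combine into $\exp\sum_is_iX_i$. At fixed gaps, the integral
over $t_1$ gives a factor $s_1$. This factor annihilates $\delta(s_1)$, so it is harmless
that $\Delta_{1k}$ includes that term although (\ref{eq:dyson}) does not. Everything
else is invariant under cyclic relabeling, so $s_1$ may be replaced by
$\frac1k\sum_is_i=\frac1k$. Thus $\mathcal L_n$ is obtained by applying
$\sum_k\frac1k\,\cI$ to the part of (\ref{eq:master}) with $n$ lines and no isolated points.

The integral of $\mathcal L_n$ is gauge invariant in every dimension. By (ii) we may
evaluate $\mathcal L_n$ in the Fock-Schwinger gauge, and by (iii) we only need the
components of (\ref{eq:master}) in the basis (\ref{eq:basis0}). They factorize over
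bundles. A bundle of $m$ lines contributes
\begin{equation}
\gamma_m\,\pi^m\,,\qquad H_{ij}\gamma_{m-1}\,\theta_{ij}\pi^m\,,\qquad
(\Delta_{ij}-2)\gamma_{m-1}\,P-H_{ij}^2\gamma_{m-2}\,P'\,,
\end{equation}
according to whether it contains no $\varepsilon$, only $\varepsilon_i$, or both. Insert
(\ref{eq:PP}) in the last expression. The coefficient of $S$ is
$(\Delta_{ij}-2)\gamma_{m-1}-H_{ij}^2\gamma_{m-2}$. Using
$(m-1)\gamma_{m-1}=-G_{ij}\gamma_{m-2}$ and $G_{ij}\Delta_{ij}=0$, the coefficient of $\Omega$ is
\begin{equation}
\frac{(2-\Delta_{ij})G_{ij}+H_{ij}^2}{2m}\,\gamma_{m-2}=\frac{1-2G_{ij}}{2m}\,\gamma_{m-2}\,.
\end{equation}
These are the factors (\ref{eq:g}), so $x_\rho=\prod_{i<j}g^\rho_{ij}$. Then
(\ref{eq:proj}) gives the kernel (\ref{eq:w}) and the first form of (\ref{eq:main}). The
second form follows because a dihedral class contains $2k/\sigma_\cD$ diagrams.

\section{Diagonal heat kernel coefficients}
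\label{sec:5}

Let $\phi$ be an arbitrary scalar field that transforms like $X$. The terms of
$\Tr(e^K\phi)$ with $2n$ derivatives are $\la A_n\phi\ra$. Its Dyson series is of the form
(\ref{eq:dyson}), with one further scalar point, the {\em root}, fixed at time $1$.
Label the root as the last point $k$. The other times are then in one to one
correspondence with the gaps, so no factor $s_1$ or $1/k$ arises. The rest of Section
\ref{sec:4} applies unchanged, since (i)--(iii) allow additional scalar fields. Hence
\begin{equation}
\la A_n\phi\ra=\sum_\cD\big\langle\,\cI[w_\cD]\,T_\cD^{\mu_1\ldots\mu_a}\,
\phi_{(\mu_1\ldots\mu_a)}\big\rangle\,.
\end{equation}
The sum is over {\em rooted} diagrams of order $n$. In these the last point is of
scalar type and has $a\ge0$ lines, so it alone may be isolated. The tensor
$T_\cD^{\mu_1\ldots\mu_a}$ is the product of the first $k-1$ factors, with the indices
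that lead to the root left free, and $X_k$ stands to its right. Integrating by parts
and using that $\phi$ is arbitrary, we obtain for all $n$ and $d$
\begin{equation}
A_n=\sum_{\cD\ {\rm rooted}}(-1)^a
\Big(\cI[w_\cD]\,T_\cD^{\mu_1\ldots\mu_a}\Big)_{(\mu_1\ldots\mu_a)}\,.
\label{eq:An}
\end{equation}
The mirror convention is not used here. If desired, the outer derivatives can be
distributed by the Leibniz rule. By (\ref{eq:I}), a derivative acting on the $j$-th
argument of $I_{\ldots,r,\ldots}$ inserts $X_\mu$ at that position and replaces the function
by $\sum_{b=1}^rI_{\ldots,b,r+1-b,\ldots}$.

For $n=1$ the single line either ends on the root or joins two other points:
\begin{equation}
A_1=\left(I_{2,2}X_\mu\right)_\mu-\left(I_{2,2,1}+I_{1,2,2}\right)X_\mu X_\mu
=I_{2,2}X_{\mu\mu}+2I_{2,1,2}X_\mu X_\mu\,.
\end{equation}
This is the expression found in \cite{Salcedo04}.

\section{Six and eight derivative terms, $B_3$ and $B_4$}
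\label{sec:6}

There are eight graphs with three lines, no loops and no isolated points. We
denote a graph by its lines, with exponents for multiplicities. The graphs
\[
12^3,\quad 12^2\,23,\quad 12\,13\,23,\quad 12^2\,34,\quad 12\,13\,14,\quad
12\,23\,34,\quad 12\,23\,45,\quad 12\,34\,56
\]
give respectively $2,3,4,4,2,9,8$ and $5$ classes of diagrams, 37 in all. They are
listed in Table \ref{tab:1} in the order used in \cite{Salcedo04}. With the mirror
convention,
\begin{equation}
\la B_3\ra=\sum_{i=1}^{37}\big\langle\,\cI[\kappa_i]\,T_i\big\rangle\,.
\label{eq:B3}
\end{equation}

\begin{table}[ht]
\caption{The six derivative term. Here $T_i=\pm T_\cD$ and
$\kappa_i=\pm2w_\cD/\sigma_\cD$. The sign only reflects the order in which form indices
are written.}
\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{rlrl|rlrl}
$i$&$T_i$&$\sigma$&$\kappa_i$&$i$&$T_i$&$\sigma$&$\kappa_i$\\ \hline
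1&$\hX_{\alpha\beta\gamma}\hX_{\alpha\beta\gamma}$&4&$-\frac1{12}G_{12}^3$&
19&$X_\alpha\hX_{\beta\gamma}Z_{\beta\alpha\gamma}$&1&$-\frac43G_{23}W_{3;12}$\\
2&$X_\alpha\hX_{\beta\gamma}\hX_{\alpha\beta\gamma}$&1&$-G_{13}G_{23}^2$&
20&$\hX_{\alpha\beta}\hX_{\alpha\gamma}Z_{\beta\gamma}$&2&$-G_{12}W_{3;12}$\\
3&$\hX_{\alpha\beta}\hX_{\alpha\gamma}\hX_{\beta\gamma}$&6&$-\frac13G_{12}G_{13}G_{23}$&
21&$X_\alpha X_\beta X_\gamma Z_{\alpha\beta\gamma}$&1&$-\frac43(G_{14}W_{4;23}+G_{24}W_{4;13})$\\
4&$X_\alpha X_\alpha\hX_{\beta\gamma}\hX_{\beta\gamma}$&2&$-\frac12G_{12}G_{34}^2$&
22&$X_\alpha X_\beta\hX_{\alpha\gamma}Z_{\beta\gamma}$&1&$-2G_{13}W_{4;23}$\\
5&$X_\alpha X_\beta X_\gamma\hX_{\alpha\beta\gamma}$&2&$-G_{14}G_{24}G_{34}$&
23&$X_\alpha X_\beta\hX_{\beta\gamma}Z_{\alpha\gamma}$&1&$-2G_{23}W_{4;13}$\\
6&$X_\alpha X_\beta\hX_{\alpha\gamma}\hX_{\beta\gamma}$&2&$-G_{13}G_{24}G_{34}$&
24&$X_\alpha\hX_{\alpha\beta}X_\gamma Z_{\beta\gamma}$&1&$-2G_{12}W_{4;23}$\\
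7&$X_\alpha X_\beta\hX_{\beta\gamma}\hX_{\alpha\gamma}$&2&$-G_{14}G_{23}G_{34}$&
25&$X_\alpha X_\alpha X_\beta X_\gamma Z_{\beta\gamma}$&1&$-2G_{12}W_{5;34}$\\
8&$X_\alpha\hX_{\alpha\beta}X_\gamma\hX_{\gamma\beta}$&2&$-G_{12}G_{24}G_{34}$&
26&$X_\alpha X_\beta X_\alpha X_\gamma Z_{\beta\gamma}$&1&$-2G_{13}W_{5;24}$\\
9&$X_\alpha\hX_{\beta\gamma}X_\alpha\hX_{\beta\gamma}$&4&$-\frac14G_{13}G_{24}^2$&
27&$X_\alpha X_\beta X_\beta X_\gamma Z_{\alpha\gamma}$&2&$-G_{23}W_{5;14}$\\
10&$X_\alpha X_\alpha X_\beta X_\gamma\hX_{\beta\gamma}$&1&$-2G_{12}G_{35}G_{45}$&
28&$X_\alpha X_\beta X_\gamma X_\alpha Z_{\beta\gamma}$&2&$-G_{14}W_{5;23}$\\
11&$X_\alpha X_\beta X_\beta X_\gamma\hX_{\alpha\gamma}$&2&$-G_{15}G_{23}G_{45}$&
29&$Z_{\alpha\beta\gamma}Z_{\alpha\beta\gamma}$&4&$-\frac1{12}G_{12}(1-2G_{12})$\\
12&$X_\alpha X_\beta X_\alpha X_\gamma\hX_{\beta\gamma}$&1&$-2G_{13}G_{25}G_{45}$&
30&$X_\alpha Z_{\beta\gamma}Z_{\alpha\beta\gamma}$&1&$-\frac12G_{13}(1-2G_{23})$\\
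13&$X_\alpha X_\beta X_\gamma X_\alpha\hX_{\beta\gamma}$&2&$-G_{14}G_{25}G_{35}$&
31&$\hX_{\alpha\beta}Z_{\alpha\gamma}Z_{\beta\gamma}$&2&$-Q_{1231}$\\
14&$X_\alpha X_\alpha X_\beta X_\beta X_\gamma X_\gamma$&6&$-\frac13G_{12}G_{34}G_{56}$&
32&$X_\alpha X_\alpha Z_{\beta\gamma}Z_{\beta\gamma}$&2&$-\frac14G_{12}(1-2G_{34})$\\
15&$X_\alpha X_\alpha X_\beta X_\gamma X_\beta X_\gamma$&2&$-G_{12}G_{35}G_{46}$&
33&$X_\alpha X_\beta Z_{\alpha\gamma}Z_{\beta\gamma}$&2&$-Q_{1342}$\\
16&$X_\alpha X_\alpha X_\beta X_\gamma X_\gamma X_\beta$&4&$-\frac12G_{12}G_{36}G_{45}$&
34&$X_\alpha X_\beta Z_{\beta\gamma}Z_{\alpha\gamma}$&2&$-Q_{2341}$\\
17&$X_\alpha X_\beta X_\alpha X_\gamma X_\beta X_\gamma$&4&$-\frac12G_{13}G_{25}G_{46}$&
35&$X_\alpha Z_{\alpha\beta}X_\gamma Z_{\beta\gamma}$&2&$Q_{1243}$\\
18&$X_\alpha X_\beta X_\gamma X_\alpha X_\beta X_\gamma$&12&$-\frac16G_{14}G_{25}G_{36}$&
36&$X_\alpha Z_{\beta\gamma}X_\alpha Z_{\beta\gamma}$&4&$-\frac18G_{13}(1-2G_{24})$\\
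&&&&
37&$Z_{\alpha\beta}Z_{\alpha\gamma}Z_{\beta\gamma}$&6&$\frac16(1-s_1)(1-s_2)(1-s_3)-\frac1{12}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We have not converted (\ref{eq:B3}) term by term into the form given in
\cite{Salcedo04}. It can, however, be compared with the coefficients $O_j$ of
\cite{FHSS}. Their potential is $-X$, their field strength is $-iZ$, and their $O_j$ is
$(-1)^jj!$ times the traced Seeley-DeWitt coefficient. At $X_1=\cdots=X_k=0$, elementary
integration gives
\begin{equation}
\begin{array}{c|cccccccc}
i&1&19&20&29&30&31&34&37\\ \hline
\cI[\kappa_i]&-\frac1{1680}&-\frac1{140}&-\frac{17}{2520}&-\frac1{120}&-\frac1{36}&
\frac1{180}&\frac{17}{2520}&-\frac1{45}
\end{array}
\end{equation}
in agreement with $O_3$, $O_4$ and $O_5$. These entries are insensitive to the way in
which derivatives are ordered in \cite{FHSS}.

The eight derivative term has 449 structures (Section \ref{sec:7}), each with the
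coefficient given by (\ref{eq:w}) and (\ref{eq:main}). Seven of them contain no
derivative of $X$. Their contribution, to all orders in $X$, is
\begin{eqnarray}
\la B_4\ra&=&\Big\langle
\tfrac1{32}\cI[G_{12}^2(1-2G_{12})]\,\hZ_{\alpha\beta\mu\nu}\hZ_{\alpha\beta\mu\nu}
+\tfrac14\cI[(1-2G_{12})W_{3;12}]\,Z_{\alpha\mu\nu}Z_{\beta\mu\nu}Z_{\alpha\beta}
\nonumber\\
&&+\cI[w_*]\,\tfrac12Z_{\mu\nu\alpha}(Z_{\mu\beta\nu}+Z_{\nu\beta\mu})Z_{\alpha\beta}
\nonumber\\
&&+\tfrac1{32}\cI[(1-2G_{12})(1-2G_{34})]\,Z_{\alpha\beta}Z_{\alpha\beta}Z_{\mu\nu}Z_{\mu\nu}
+\tfrac1{64}\cI[(1-2G_{13})(1-2G_{24})]\,Z_{\alpha\beta}Z_{\mu\nu}Z_{\alpha\beta}Z_{\mu\nu}
\nonumber\\
&&+\tfrac1{64}\cI[\tr_2(M_{12}M_{23}M_{34}M_{41})]\,Z_{\alpha\beta}Z_{\beta\mu}Z_{\mu\nu}Z_{\nu\alpha}
+\tfrac1{32}\cI[\tr_2(M_{13}M_{32}M_{24}M_{41})]\,Z_{\alpha\beta}Z_{\mu\nu}Z_{\beta\mu}Z_{\nu\alpha}
+\cdots\Big\rangle\,,\qquad
\label{eq:B4}
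\end{eqnarray}
where $\tr_2$ is the trace of a $2\times2$ matrix, and
\begin{eqnarray}
w_*&=&\tfrac19\left[2G_{12}H_{12}(H_{31}H_{23}-G_{31}-G_{23})-4s_2G_{12}^2
+(1-6G_{12})W_{3;12}\right],\\
\hZ_{\alpha\beta\mu\nu}&=&Z_{(\alpha\beta)\mu\nu}
-\tfrac14\left([Z_{\alpha\mu},Z_{\beta\nu}]+[Z_{\beta\mu},Z_{\alpha\nu}]\right).
\end{eqnarray}
At $X=0$ the first three coefficients are $\frac1{1680}$, $\frac5{1008}$ and
$-\frac1{140}$. The corresponding terms of $O_4/4!$ in \cite{FHSS} are
\begin{equation}
\tfrac1{1680}Z_{\alpha\beta\mu\nu}Z_{\beta\alpha\mu\nu}
+\tfrac1{315}Z_{\alpha\mu\nu}Z_{\beta\mu\nu}Z_{\alpha\beta}
-\tfrac1{140}Z_{\mu\nu\alpha}Z_{\mu\beta\nu}Z_{\alpha\beta}\,.
\end{equation}
The two results agree. The first structures differ only by terms quartic in $Z$. The
Bianchi identity gives
$Z_{\mu\nu\alpha}Z_{\mu\beta\nu}=\frac12Z_{\mu\nu\alpha}(Z_{\mu\beta\nu}+Z_{\nu\beta\mu})
-\frac14Z_{\alpha\mu\nu}Z_{\beta\mu\nu}$, and $\frac1{315}+\frac1{560}=\frac5{1008}$.

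\section{Basis of structures with any number of derivatives}
\label{sec:7}

Consider a single-trace, mirror symmetric functional $\la F\ra$, built from $X$ and
$2n$ covariant derivatives contracted in pairs. We allow coefficient functions that
are arbitrary power series in the labeled operators. This covers all functions
that are analytic at a point $X_1=\cdots=X_k=c$, after a shift of $X$ by $c$.

Expand $F$ in $V$ and $X$, and integrate by parts to make it reduced. By (ii) and
(iii), it is then a combination of the $T_\cD$, with undifferentiated $X$'s in the
gaps. Thus, with the mirror convention,
\begin{equation}
\la F\ra=\sum_{[\cD]}\la f_\cD(X_1,\ldots,X_k)\,T_\cD\ra\,.
\label{eq:expansion}
\end{equation}
Each $f_\cD$ can be averaged over the subgroup that fixes $\cD$, which acts by permuting
the gaps. We call the averaged functions {\em symmetrized}.

\medskip
\noindent{\em The symmetrized functions $f_\cD$ in (\ref{eq:expansion}) are uniquely
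determined by the functional if and only if $d\ge n$.}
\medskip

Let $d\ge n$, and suppose that (\ref{eq:expansion}) vanishes although some symmetrized
$f_\cD$ does not. Consider a monomial of degree $r$ in $f_\cD$, where $\cD$ has $k$
points. Its contribution has degree at least $k+r$ in the fields $V$ and $X$. The part
of degree exactly $k+r$ is obtained by dropping the commutators in $\hX$ and $\hZ$. It
is the reduced density with symbol $t_\cD$ and with $r$ isolated $X$ points placed in the
gaps.

Take the smallest value of $k+r$ that occurs. The part of (\ref{eq:expansion}) of that
degree is a reduced density with vanishing integral, so it is formally zero by (i).
By (iii), the symbols belonging to different combinations of a diagram and a
monomial are linearly independent. Rotations and the mirror transformation permute
these combinations without signs. Hence the sum of the coefficients over each
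dihedral orbit is zero. Only one diagram of each class occurs, and $f_\cD$ is
symmetrized, so all the coefficients that occur in an orbit are equal. They must
therefore vanish, which is a contradiction.

Now let $d<n$. An antisymmetrization over $n$ indices vanishes, so
\begin{equation}
\Big\langle X_1X_2^2\cdots X_{2n}^{2n}\sum_{\tau\in S_n}{\rm sgn}(\tau)\,
X_{\mu_1}\cdots X_{\mu_n}X_{\mu_{\tau(1)}}\cdots X_{\mu_{\tau(n)}}\Big\rangle=0\,.
\label{eq:fail}
\end{equation}
Each product here is a structure $T_\cD$ with $2n$ points. No dihedral element other
than the identity fixes the monomial in the labeled operators. The $n!$ terms
therefore lie in different orbits and cannot cancel upon symmetrization. So
(\ref{eq:fail}) is a nontrivial relation, and the proof is complete. In four
dimensions, for instance, $B_4$ is the last coefficient whose functions are unique.

The proof of uniqueness used only the part of each structure that has the lowest
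degree in the fields. This has two consequences.

First, the 37 structures of \cite{Salcedo04} are those of Table \ref{tab:1} with the
hats removed, so they have the same lowest parts. The symmetries imposed there on
the functions $F^{(i)}$ generate the subgroups that fix the diagrams.\footnote{There is
one harmless exception. The condition printed in \cite{Salcedo04} for $F^{(11)}$ is
invariance under $12345\to32154$. It belongs to the rotated structure
$X_\alpha X_\alpha X_\beta X_{\beta\gamma}X_\gamma$, whereas $T_{11}$ is fixed by
$12345\to54321$. Uniqueness holds with either condition. A function that is even
under one reflection of the pentagon and odd under another vanishes, because the
product of the two has order five.} The symmetrized $F^{(i)}$ are therefore unique for
$d\ge3$, as conjectured. For $d\le2$ they are not, by (\ref{eq:fail}).

Second, M\"uller's invariants \cite{Muller} correspond one to one to our diagrams,
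with isolated $X$ points allowed. His exclusion of ``middle derivatives'' is the rule
that the form indices go to consecutive neighbors. The lowest parts differ from ours
in one respect. When both ends of an unpaired bundle carry a form index, he
contracts these two indices together, which replaces $S$ by $P$. By (\ref{eq:PP}), this
adds to $t_\cD$ only symbols with the same lines and more pairs. The change of basis is
unitriangular and commutes with the dihedral group. The argument above thus applies,
and for $d\ge n$ his invariants with $2n$ derivatives are independent also when mirror
images are identified.

Finally we count the structures, using Burnside's lemma. Take a graph with $k\ge3$
points and a given assignment of types and pairs, and let $\mathcal A$ be its group of
automorphisms. It gives
\begin{equation}
\frac1{|\mathcal A|}\sum_{g\in\mathcal A}\nu(g)\,\chi(g)
\end{equation}
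classes of diagrams. Here $2k\,\nu(g)$ is the number of ways of placing the points on
the circle so that $g$ acts as a dihedral element, and $\chi(g)$ is the number of
choices of cuts that $g$ preserves. A cut point with $b$ neighbors has $b-1$ cuts. If it
lies on the axis of a reflection, one of these is preserved when $b$ is even and none
when $b$ is odd. For the identity $\nu=(k-1)!/2$. The other nonzero values that are
needed, by cycle type, are
\[
\begin{array}{ll}
k=3:\ \nu(2,1)=\nu(3)=1\,, & k=4:\ \nu(2,1^2)=\nu(4)=1,\ \nu(2^2)=3\,,\\
k=5:\ \nu(2^2,1)=4\,, & k=6:\ \nu(2^2,1^2)=4,\ \nu(2^3)=16,\ \nu(3^2)=3,\ \nu(6)=1\,,\\
k=7:\ \nu(2^3,1)=24\,,\quad & k=8:\ \nu(2^3,1^2)=24,\ \nu(2^4)=120,\ \nu(4^2)=4,\ \nu(8)=2\,.
\end{array}
\]
Table \ref{tab:2} gives the outcome for the 23 graphs with four lines. The bases with
two, four, six and eight derivatives thus have $1$, $6$, $37$ and $449$ elements. As a
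check, inserting undifferentiated $X$'s into the 449 structures gives $7$, $24$, $119$,
$370$ and $1095$ eight derivative invariants of mass dimension $8$, $10$, $12$, $14$ and
$16$. These are the numbers in Table 3 of \cite{Muller}.

\begin{table}[ht]
\caption{Number of eight derivative structures, by graph and by the number $z$ of
$Z$ factors.}
\label{tab:2}
\begin{ruledtabular}
\begin{tabular}{lrrrrr|lrrrrr}
graph&$z=0$&1&2&3&4&graph&$z=0$&1&2&3&4\\ \hline
$12^4$&1&0&1&0&0&$12\,13\,14\,45$&6&18&12&0&0\\
$12^3\,23$&1&1&1&0&0&$12\,13\,14\,15$&1&2&0&0&0\\
$12^2\,23^2$&1&1&1&0&0&$12^2\,23\,45$&6&6&6&0&0\\
$12^2\,13\,23$&1&2&3&2&0&$12\,13\,23\,45$&2&4&4&2&0\\
$12\,23\,34\,14$&2&2&5&2&2&$12^2\,34\,45$&4&4&4&4&0\\
$12\,13\,23\,14$&2&6&8&3&0&$12\,23\,34\,56$&20&30&20&0&0\\
$12\,23^2\,34$&3&3&6&0&0&$12\,13\,14\,56$&6&10&0&0&0\\
$12^2\,23\,34$&3&6&6&3&0&$12\,23\,45\,56$&12&16&12&0&0\\
$12^2\,13\,14$&2&3&2&0&0&$12^2\,34\,56$&8&0&8&0&0\\
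$12^3\,34$&2&0&2&0&0&$12\,23\,45\,67$&27&27&0&0&0\\
$12^2\,34^2$&2&0&2&0&2&$12\,34\,56\,78$&17&0&0&0&0\\
$12\,23\,34\,45$&8&20&20&8&0&total&137&161&123&24&4\\
\end{tabular}
\end{ruledtabular}
\end{table}

\appendix

\section{Summary of the notation and conventions}

Derivatives and labeled operators:
\begin{equation}
Y_{\mu I}=[D_\mu,Y_I]\,,\qquad
X_1^{r_1}\cdots X_k^{r_k}\,Y_1\cdots Y_k=X^{r_1}Y_1\cdots X^{r_k}Y_k\,.
\end{equation}
Restoration of the proper time $\tau$:
\begin{equation}
(4\pi)^{-d/2}\to(4\pi\tau)^{-d/2}\,,\qquad B_n(X)\to\tau^nB_n(\tau X)\,,\qquad
A_n(X)\to\tau^nA_n(\tau X)\,.
\end{equation}
Functions on the circle, for $i<j$ and $u=s_{i+1}+\cdots+s_j$:
\begin{equation}
G_{ij}=G_{ji}=u(1-u)\,,\qquad H_{ij}=-H_{ji}=1-2u\,.
\end{equation}
Mirror transformation, on expressions with all indices contracted:
\begin{equation}
(Y_1\cdots Y_k)^T=(-1)^z\,Y_k\cdots Y_1\,,
\end{equation}
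where each $Y_i$ is $X$, $Z$ or a covariant derivative of one of them, and $z$ is the
number of $Z$ factors. Under the mirror convention, a term $Y$ in a sum over dihedral
classes stands for $\frac12(Y+Y^T)$.

\end{document}
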